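\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Extc}[1]{\Ext\!\big(#1,c_0\big)}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[A short construction of twisted sums]{A short construction of nontrivial twisted sums of $\mathbf{c_0}$ and $\mathbf{C(K)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 46E15, 46M18}
\keywords{Twisted sums; spaces of continuous functions; Corson compacta; Valdivia compacta}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Correa and Tausk that $c_0$ has a nontrivial twisted sum with $C(K)$ whenever $K$ is a Corson compactum of weight at least the continuum, and of the general criterion behind it. The proof applies equally to Valdivia compacta.
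\end{abstract}

\maketitle

\section{Introduction}

This note contains short, self-contained proofs of the two main theorems of Correa and Tausk \cite{CT}, and extends the second of them from Corson to Valdivia compacta. Banach spaces are real, compact spaces are Hausdorff, and $C(K)$ is the space of continuous functions on a compact space $K$, with the supremum norm. An exact sequence $0\to Y\to Z\to X\to0$ of Banach spaces and bounded operators is called a {\em twisted sum\/} of $Y$ and $X$. It is {\em trivial\/} when the map $Z\to X$ has a bounded linear right inverse, and the notation $\Ext(X,Y)\ne0$ means that a nontrivial one exists. We write $\cc$ for the cardinality of the continuum and $w(K)$ for the weight of $K$.

By Sobczyk's Theorem, $\Extc{C(K)}=0$ when $K$ is metrizable. The problem of the converse goes back to \cite{CCKY,CCY}. The following partial answers are relevant here:
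\begin{itemize}
\item $\Extc{C(K)}\ne0$ if $K$ is Valdivia and fails the countable chain condition (ccc); see \cite[Proposition~2]{Castillo};
\item $\Extc{C(K)}\ne0$ if $K$ is Corson and $w(K)\ge\cc$, and also if $K$ contains $[0,\omega]\times[0,\cc]$ or $2^\cc$ (\cite{CT});
\item $\Extc{C(2^{\omega_1})}=0$ under Martin's Axiom (MA) and the negation of the continuum hypothesis (CH), by Marciszewski and Plebanek \cite{MP};
\item $\Extc{C(K)}\ne0$ for all nonmetrizable $K$ under CH, by Avil\'es, Marciszewski and Plebanek \cite{AMP}, who ask whether a compact space of weight at least $\cc$ can consistently fail to have this property.
\end{itemize}

\smallskip

The note is arranged as follows. Section~\ref{sec:general} proves Theorem~\ref{thm:criterion}, which contains the criterion \cite[Theorem~2.3]{CT} for $\Ext(X,c_0)\ne0$. The original proof builds an almost disjoint family by transfinite recursion over the uncountable Borel subsets of the Cantor set. We use an explicit family and the pigeonhole principle instead, and we never need the biorthogonality assumed in \cite{CT}. Section~\ref{sec:Valdivia} proves in ZFC that $\Extc{C(K)}\ne0$ for every Valdivia compactum $K$ with $w(K)\ge\cc$. This contains \cite[Theorem~3.1]{CT}. Since biorthogonality is not required, it is enough to choose suitable pairs of points of $K$. Projectional resolutions of the identity, extension operators, $G_\delta$ points, the addition theorem for weight and the separate treatment of non-ccc spaces, all of which enter the proof in \cite{CT}, are thereby avoided. The Valdivia case was left open in \cite{CT}. Under CH it follows from \cite{AMP}; to our knowledge it is new in ZFC.

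Several ingredients are borrowed. The operator into $\ell_\infty/c_0$ is formed as in \cite{CT}, and passing from it to a twisted sum is standard (\cite[Proposition~1.4.f]{CG}). The sets of Lemma~\ref{thm:tree} come from the multiple gaps of Avil\'es and Todorcevic \cite[Section~4.1]{AT}, who prove a stronger property of them, on finitely branching trees, by Baire category. Multiple gaps were applied to twisted sums in \cite{MP}. The closest later work is \cite{AMP}, where results of \cite{CT} are extended by means of almost disjoint families and suitably placed one-point compactifications of discrete sets in a dual ball; what we claim for Section~\ref{sec:general} is only the brevity of its proofs. Lemma~\ref{thm:split} uses Ulam's argument \cite{Ulam} that $\cc$ is not a measurable cardinal, and Lemma~\ref{thm:pairs} is a much reduced form of the usual construction of retractions on Valdivia compacta (\cite[Lemma~1.2]{AMN}).

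\section{General results}\label{sec:general}

We denote by $N=\omega^{<\omega}$ the countable set of finite sequences of natural numbers, and by $\alpha|_j\in N$ the sequence of the first $j$ terms of $\alpha\in\omega^\omega$. For $n\in\omega$ and $\alpha\in\omega^\omega$, put:
\[A_{n,\alpha}=\big\{\alpha|_j:j\in\omega,\ \alpha(j)=n\big\}\subset N.\]
All the combinatorics needed in this section is in the next lemma.

\begin{lem}\label{thm:tree}
If $(n,\alpha)\ne(m,\beta)$, then $A_{n,\alpha}\cap A_{m,\beta}$ is finite. For every bounded function $\varphi:N\to\omega$ there is a pair $(n,\alpha)$ such that $A_{n,\alpha}$ is infinite and $\varphi(p)=n$ for all $p\in A_{n,\alpha}$.
\end{lem}
\begin{proof}
Distinct $\alpha,\beta\in\omega^\omega$ have only finitely many common initial segments, and $A_{n,\alpha}\cap A_{m,\alpha}=\emptyset$ for $n\ne m$. Given $\varphi$, define $\alpha$ recursively by $\alpha(j)=\varphi(\alpha|_j)$ and let $n$ be a value that $\alpha$ takes infinitely often.
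\end{proof}

\begin{defin}
A family $(\gamma_i)_{i\in I}$ in the dual of a Banach space $X$ is {\em weak*-null\/} if $\big(\gamma_i(x)\big)_{i\in I}\in c_0(I)$ for every $x\in X$.
\end{defin}

\begin{teo}\label{thm:criterion}
Let $X$ be a Banach space, let $(\gamma_{n,\alpha})_{n\in\omega,\alpha\in\cc}$ be a weak*-null family in $X^*$, and let $x_{n,\alpha}\in X$ satisfy $\gamma_{n,\alpha}(x_{n,\alpha})=1$. Suppose that, for some constant $C$,
\[\Big\Vert\sum_{n<k}x_{n,\alpha_n}\Big\Vert\le C\]
for all $k\ge1$ and all $\alpha_0,\ldots,\alpha_{k-1}\in\cc$. Then $\Ext(X,c_0)\ne0$.
\end{teo}
\begin{proof}
After relabeling, we let $\alpha$ range over $\omega^\omega$ instead of $\cc$. Since the sets $A_{n,\alpha}$ have finite pairwise intersections, the formula
\[S(a)=\sum_{n,\alpha}a_{n,\alpha}\,\chi_{A_{n,\alpha}}+c_0(N),\]
for finitely supported $a$, extends to an operator $S:c_0(\omega\times\omega^\omega)\to\ell_\infty(N)/c_0(N)$ of norm at most $1$. If $u\in\ell_\infty(N)$ represents $S(a)$ and $A_{n,\alpha}$ is infinite, then $u(p)\to a_{n,\alpha}$ as $p$ runs through $A_{n,\alpha}$. This is clear for finitely supported $a$ and follows for all $a$ by approximation. The linear map $\Gamma(x)=\big(\gamma_{n,\alpha}(x)\big)_{n,\alpha}$ from $X$ to $c_0(\omega\times\omega^\omega)$ is bounded, by the uniform boundedness principle. Thus
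\[Z=\big\{(u,x)\in\ell_\infty(N)\oplus X:u+c_0(N)=S\Gamma(x)\big\}\]
is a Banach space, and the second projection $Z\to X$ is onto, with kernel isometric to $c_0$.

Suppose that this twisted sum is trivial. A bounded linear right inverse of $Z\to X$ has the form $x\mapsto\big((\mu_p(x))_{p\in N},x\big)$, where $\mu_p\in X^*$ and $M=\sup_p\Vert\mu_p\Vert$ is finite. By the preceding paragraph,
\begin{equation}\label{eq:limit}
\lim_{p\in A_{n,\alpha}}\mu_p(x_{n,\alpha})=\gamma_{n,\alpha}(x_{n,\alpha})=1\quad\text{whenever $A_{n,\alpha}$ is infinite.}
\end{equation}
Fix an integer $k>2CM$. For each $p\in N$ there is $\varphi(p)<k$ such that
\[\mu_p(x_{\varphi(p),\alpha})\le\tfrac12\quad\text{for all }\alpha\in\omega^\omega.\]
Otherwise we could choose $\alpha_n$ with $\mu_p(x_{n,\alpha_n})>\frac12$ for every $n<k$, and adding these inequalities would give $k/2<CM$. Now take the pair $(n,\alpha)$ that Lemma~\ref{thm:tree} provides for $\varphi$. Then $\mu_p(x_{n,\alpha})\le\frac12$ for all $p$ in the infinite set $A_{n,\alpha}$, contrary to \eqref{eq:limit}.
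\end{proof}

Elements of $C(K)^*$ will be regarded as signed Radon measures, with $|\gamma|$ the variation of $\gamma$ and $\delta_x$ the unit mass at $x$. For an open set $U$, the number $|\gamma|(U)$ is the supremum of $\gamma(g)$ over all $g\in C(K)$ that vanish outside $U$ and have $\Vert g\Vert\le1$.

\begin{cor}\label{thm:measures}
Let $(U_n)_{n\in\omega}$ be pairwise disjoint open subsets of a compact space $K$. If there is a weak*-null family $(\gamma_{n,\alpha})_{n\in\omega,\alpha\in\cc}$ in $C(K)^*$ with $\inf_{n,\alpha}|\gamma_{n,\alpha}|(U_n)>0$, then $\Extc{C(K)}\ne0$.
\end{cor}
\begin{proof}
Let $\varepsilon>0$ be smaller than the infimum. There are $f_{n,\alpha}\in C(K)$ vanishing outside $U_n$ with $\gamma_{n,\alpha}(f_{n,\alpha})=1$ and $\Vert f_{n,\alpha}\Vert\le1/\varepsilon$. As the $U_n$ are disjoint, Theorem~\ref{thm:criterion} applies with $C=1/\varepsilon$.
\end{proof}

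Before turning to Valdivia compacta, we recover another result of \cite{CT}. It is not used in Section~\ref{sec:Valdivia}.

\begin{cor}
If a compact space $K$ contains a homeomorphic copy of $[0,\omega]\times[0,\cc]$ or of $2^\cc$, then $\Extc{C(K)}\ne0$.
\end{cor}
\begin{proof}
For an ordinal $\lambda$, the map $\xi\mapsto\chi_{[0,\xi)}$ embeds $[0,\lambda]$ in $2^\lambda$. Hence $L=[0,\omega]\times[0,\cc]$ embeds in $2^\cc$, and we may assume that $L\subset K$. Extending the function $(n,\xi)\mapsto2^{-n}$ (with $2^{-\omega}=0$) continuously to $K$, we obtain pairwise disjoint open sets $U_n\supset\{n\}\times[0,\cc]$, $n\in\omega$. Choose pairwise distinct ordinals $\xi_{n,\alpha}<\cc$ and put:
\[\gamma_{n,\alpha}=\delta_{(n,\xi_{n,\alpha})}-\delta_{(n,\xi_{n,\alpha}+1)}.\]
The functions $(n,\xi)\mapsto h(n)\chi_{[0,\eta]}(\xi)$, with $h\in C([0,\omega])$ and $\eta\le\cc$, span a dense subspace of $C(L)$, and each of them is annihilated by all but at most one $\gamma_{n,\alpha}$. So the bounded family $(\gamma_{n,\alpha})$ is weak*-null, and Corollary~\ref{thm:measures} applies.
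\end{proof}

\section{Nontrivial twisted sums for Valdivia compacta}\label{sec:Valdivia}

For $x\in\R^I$, let $\supp x=\{i\in I:x(i)\ne0\}$, and let $\Sigma(I)$ be the set of points of $\R^I$ with countable support. Up to homeomorphism, the {\em Valdivia compacta\/} are the compact sets $K\subset\R^I$ in which $K\cap\Sigma(I)$ is dense, and the {\em Corson compacta\/} are the compact subsets of the spaces $\Sigma(I)$. Our goal is the following theorem.

\begin{teo}\label{thm:Valdivia}
Every Valdivia compactum $K$ with $w(K)\ge\cc$ satisfies $\Extc{C(K)}\ne0$. In particular, this holds for every Corson compactum of weight at least $\cc$ and, under CH, for every nonmetrizable Corson or Valdivia compactum.
\end{teo}

We shall apply Corollary~\ref{thm:measures} to measures of the form $\delta_x-\delta_y$. The first lemma below supplies the open sets and the second supplies the points. Fix a compact set $K\subset\R^I$ with $w(K)\ge\cc$ in which $A=K\cap\Sigma(I)$ is dense. For $E\subset K$, put $\supp E=\bigcup_{x\in E}\supp x$. Call $E$ {\em small\/} if $|\supp E|<\cc$, and {\em large\/} otherwise. We record three facts:
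\begin{itemize}
\item a countable union of small sets is small, since $\cc$ has uncountable cofinality;
\item $\supp\overline E=\supp E$, so a dense subset of a large set is large;
\item $K$ is large, since it embeds in $\R^{\supp K}$.
\end{itemize}

\begin{lem}\label{thm:split}
Every large open set $U\subset K$ contains two disjoint large open sets.
\end{lem}
\begin{proof}
Assume that, of any two disjoint open subsets of $U$, one is small. Then every nonempty open $W\subset U$ contains a nonempty small open set. Indeed, either $W$ contains two disjoint nonempty open sets, or $W$ is a single point, which must belong to $A$. Hence a maximal disjoint family of nonempty small open subsets of $U$ has a union which is dense in $U$, and therefore large. Keeping one member of the family for each of $\cc$ many coordinates in the support of this union, we get a subfamily of cardinality at most $\cc$ whose union $V$ is still large. List it without repetitions as $(V_t)_{t\in2^\omega}$, padding with empty sets if necessary.

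For each $j\in\omega$, the open sets $\bigcup_{t(j)=0}V_t$ and $\bigcup_{t(j)=1}V_t$ are disjoint, so there is $s(j)\in\{0,1\}$ such that $W_j=\bigcup_{t(j)\ne s(j)}V_t$ is small. This defines $s\in2^\omega$, and $V=V_s\cup\bigcup_{j\in\omega}W_j$ is small, a contradiction.
\end{proof}

\begin{lem}\label{thm:pairs}
Let $(G_\xi)_{\xi<\cc}$ be large open subsets of $K$, not necessarily distinct. There are points $x_\xi\in G_\xi$ and $y_\xi\in K\setminus\{x_\xi\}$ such that the sets $J_\xi=\supp(x_\xi-y_\xi)$, $\xi<\cc$, are pairwise disjoint.
\end{lem}
\begin{proof}
We choose the points by recursion, arranging also that $|J_\xi|\le\max(|\xi|,\omega)$. At stage $\xi$, let $\kappa=\max(|\xi|,\omega)<\cc$ and $J=\bigcup_{\eta<\xi}J_\eta$, so that $|J|\le\kappa$. Let $\pi:K\to\R^J$ be the restriction map. Since $\R^J$ has weight at most $\kappa$, there is $D\subset A$ with $|D|\le\kappa$ such that $\pi[D]$ is dense in $\pi[A]$, and hence in $\pi[K]$. By compactness, $\pi[\,\overline D\,]=\pi[K]$.

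The set $\overline D$ is small, because $|\supp D|\le\kappa$, while $G_\xi\cap A$ is large. We can therefore pick $x_\xi\in(G_\xi\cap A)\setminus\overline D$, and then $y_\xi\in\overline D$ with $\pi(y_\xi)=\pi(x_\xi)$. These points are distinct and $J_\xi$ is disjoint from $J$. Finally, $J_\xi\subset\supp x_\xi\cup\supp D$, so $|J_\xi|\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Valdivia}]
Starting from $K$ and applying Lemma~\ref{thm:split} repeatedly, we obtain pairwise disjoint large open sets $U_n$, $n\in\omega$. Lemma~\ref{thm:pairs}, applied along an enumeration of $\omega\times\cc$, gives points $x_{n,\alpha}\in U_n$ and $y_{n,\alpha}\ne x_{n,\alpha}$ such that each coordinate $i\in I$ distinguishes $x_{n,\alpha}$ from $y_{n,\alpha}$ for at most one pair $(n,\alpha)$. Put:
\[\gamma_{n,\alpha}=\delta_{x_{n,\alpha}}-\delta_{y_{n,\alpha}}.\]
If $f\in C(K)$ depends on finitely many coordinates, then $\gamma_{n,\alpha}(f)=0$ for all but finitely many $(n,\alpha)$. Such functions are dense in $C(K)$ by the Stone--Weierstrass Theorem, and $\Vert\gamma_{n,\alpha}\Vert=2$, so the family $(\gamma_{n,\alpha})$ is weak*-null. Since $|\gamma_{n,\alpha}|(U_n)\ge1$, Corollary~\ref{thm:measures} completes the proof.
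\end{proof}

\begin{rem}
For Valdivia compacta, the bound $\cc$ cannot be lowered in ZFC. The cube $2^\kappa$ is a Valdivia compactum of weight $\kappa$, and under MA one has $\Extc{C(2^\kappa)}=0$ for every infinite $\kappa<\cc$ (\cite[Corollary~5.2]{MP}). Our argument does not address the question, raised in \cite{MP}, of whether $\Extc{C(K)}\ne0$ holds in ZFC for all nonmetrizable Corson compacta $K$.
\end{rem}

\end{document}
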